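# Product-form bounds for reflected Brownian motion without skew symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison and Williams (1987) showed that a reflected Brownian motion in the orthant has independent exponential coordinates in steady state when its data satisfy a matrix equation called skew symmetry. The same product law is widely used as an approximation when the equation fails, but the direction of the error has been unknown. We show that an entrywise inequality in the skew-symmetry equation makes the product law an upper or a lower bound in the increasing supermodular order. The result holds in every dimension and for every stable drift, with no loss in the constants. The upper bound holds if and only if the process never meets two faces of the orthant at once. We apply these results to competing Brownian particles and to queueing networks in heavy traffic. For queues in series we also obtain two-sided exponential bounds with no restriction on the variances.

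## 1. Introduction

Harrison and Reiman (1981) constructed reflected Brownian motion (RBM) in the orthant $\mathbb R^n_+$ as the solution of

$$Z(t)=Z(0)+\mu t+W(t)+RY(t). \tag{1}$$

Here $W$ is a driftless Brownian motion with covariance matrix $\Sigma$, the matrix $R$ gives the directions of reflection, and $Y$ keeps $Z$ in the orthant. This process is the heavy-traffic limit of open queueing networks [Reiman (1984), Gamarnik and Zeevi (2006)]. It also describes the gaps between Brownian particles whose coefficients depend on their ranks [Banner, Fernholz and Karatzas (2005), Pal and Pitman (2008)]. In both settings the main object of interest is the stationary distribution $\pi$.

Harrison and Williams (1987) proved that $\pi$ is a product measure exactly when

$$2\Sigma=RD+DR^{T},\qquad D=\operatorname{diag}(\Sigma_{11},\dots,\Sigma_{nn}). \tag{2}$$

The factors are then exponential, with rates $2y_l/\Sigma_{ll}$, where $y=-R^{-1}\mu$. Equation (2) imposes $n(n-1)/2$ constraints and rarely holds. The exponential formula is nevertheless applied without it, for example to approximate capital distribution curves [Fernholz (2002)].

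Much less is known when (2) fails. In the plane there are explicit formulas [Dieker and Moriarty (2009), Franceschi and Raschel (2019)]. In higher dimensions there are numerical methods [Dai and Harrison (1992)], exponential tail estimates from Lyapunov functions [Budhiraja and Lee (2007), Sarantsev (2017)], and comparisons obtained by changing the drift or the reflection matrix [Kella and Whitt (1996)]. See Banerjee and Budhiraja (2022) for a survey. These results leave open whether the product law attached to the *given* data bounds $\pi$.

The work closest to ours is Sarantsev (2015). He showed that replacing equality in (2) by the entrywise inequality $2\Sigma\le RD+DR^T$ characterizes the RBMs that avoid all intersections of faces. We prove that the same inequality characterizes the RBMs whose stationary law is dominated by the product law. We also prove that the opposite inequality makes the product law a lower bound. These are Theorems 2.1 and 2.2.

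The proof uses an integration by parts formula, Lemma A.4, whose coefficient matrix solves a linear differential equation along the path. That equation preserves signs, and its source term is the defect in (2). The formula reflects the invariance of the noise under shifts of time. Gu and Quastel (2024) used an analogous Gaussian formula, with shifts of space, for the KPZ equation. Rybko, Shlosman and Vladimirov (2006) shifted arrival epochs to express the output rate of a single queue through its input. We work with soft reflection, as O'Connell and Ortmann (2014) did in the skew-symmetric case. No theorem from these three papers is needed below.

Section 2 states the general results. Sections 3 and 4 apply them to competing Brownian particles and to queueing networks, and Section 5 records what remains open. All proofs are in the appendices.

## 2. Product-form bounds for a general reflected Brownian motion

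### 2.1. The process and the comparison law

In (1), the matrix $\Sigma$ is positive definite and $Z(t)\in\mathbb R^n_+$ for all $t$. Each $Y_l$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_l=0$. Inequalities between vectors or matrices are entrywise, $e_l$ is the $l$th unit vector, and $\mathbf 1$ is the vector of ones. When no time is displayed, $Z$ denotes a random vector with law $\pi$.

"Increasing" is meant in the weak sense. A set $U\subset\mathbb R^n_+$ is increasing if $U+z\subset U$ for all $z\ge0$. A function $f$ is supermodular if

$$f(x\vee x')+f(x\wedge x')\ge f(x)+f(x').$$

Let $\mathcal S$ be the class of continuous, nonnegative, increasing, supermodular functions on $\mathbb R^n_+$. It contains all products $\prod_l\varphi_l(x_l)$ of continuous, nonnegative, increasing functions. It also contains $\varphi(a\cdot x)$ when $a\ge0$ and $\varphi$ is nonnegative, increasing and convex.

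For any diagonal matrix $D=\operatorname{diag}(d_1,\dots,d_n)$ with positive diagonal, put

$$\Theta=\Sigma-\tfrac12(RD+DR^T),\qquad y=-R^{-1}\mu,\qquad \gamma_l=2y_l/d_l. \tag{3}$$

Let $\xi=(\xi_1,\dots,\xi_n)$ have independent exponential coordinates with rates $\gamma_l$. We call $d_l=\Sigma_{ll}$ the *canonical choice*. Other choices are useful in Section 4.

### 2.2. Theoretical results on the stationary distribution

We use the following conditions.

*Condition on the reflection matrix.*

**(A₁)** $R=I-P$, where $P\ge0$ has zero diagonal and spectral radius less than $1$.

This is the setting of Harrison and Reiman (1981). It gives $R^{-1}=\sum_{k\ge0}P^k\ge I$.

*Stability condition.*

**(A₂)** Every coordinate of $y$ is positive.

Under (A₁), this is necessary and sufficient for $\pi$ to exist. The number $y_l$ is the long-run growth rate of $Y_l$.

*Sign conditions.*

**(A₃⁻)** $\Theta\le0$.

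**(A₃⁺)** $\Theta\ge0$.

Neither condition involves the drift. For the canonical choice, $\Theta$ has zero diagonal, and $\Theta=0$ is equation (2). In particular, when $n=2$ at least one of the two conditions always holds.

The first theorem compares $Z$ with $\xi$.

**Theorem 2.1.** *Suppose that* (A₁), (A₂) *and* (A₃⁻) *hold for some $D$. Then*

$$\pi(U+z)\le e^{-\gamma\cdot z}\,\pi(U) \tag{4}$$

*for every increasing Borel set $U\subset\mathbb R^n_+$ and every $z\ge0$. Moreover,*

$$\mathbb E f(Z)\le \mathbb E f(\xi)\qquad\text{for all } f\in\mathcal S. \tag{5}$$

*If* (A₃⁺) *holds in place of* (A₃⁻), *both inequalities are reversed.*

Thus, under (A₃⁻), we have $\mathbb P(Z\ge z)\le e^{-\gamma\cdot z}$ and $\mathbb EZ_l\le d_l/(2y_l)$. We also have

$$\mathbb E e^{\beta\cdot Z}\le\prod_{l=1}^n\frac{\gamma_l}{\gamma_l-\beta_l},\qquad 0\le\beta_l<\gamma_l.$$

Inequality (4) says more: the bound $e^{-\gamma_l s}$ for the event $\{Z_l\ge s\}$ remains valid after conditioning on any increasing event of the other coordinates.

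The second theorem shows that the condition for the upper bound is exact.

**Theorem 2.2.** *Suppose that* (A₁) *and* (A₂) *hold, and make the canonical choice of $D$. The following statements are equivalent.*

(a) *Condition* (A₃⁻) *holds.*

(b) *From every starting point, almost surely there is no $t>0$ at which two coordinates of $Z(t)$ vanish.*

(c) *Inequality* (4) *holds for all increasing Borel sets $U$ and all $z\ge0$.*

(d) *Inequality* (5) *holds.*

(e) *$\mathbb P(Z_i\ge s,\ Z_j\ge s)\le e^{-(\gamma_i+\gamma_j)s}$ for all $i\ne j$ and $s>0$.*

The equivalence of (a) and (b) is due to Sarantsev (2015). The rest is new. The canonical rates in the upper bound cannot be increased for any choice of the data, as estimate (16) below shows.

## 3. Product-form bounds for competing Brownian particles

### 3.1. The particle system

Consider $n+1$ particles on the line. The particle that is currently $k$th from the bottom moves with drift $g_k$ and variance $\sigma_k^2>0$, and the particles are driven by independent Brownian motions. Let $Z_k$ be the gap between ranks $k$ and $k+1$. The gaps form an RBM [see Ichiba et al. (2011) and Sarantsev (2015)] with

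$$\mu_k=g_{k+1}-g_k,\qquad R_{kk}=1,\qquad R_{k,k+1}=R_{k+1,k}=-\tfrac12,$$

$$\Sigma_{kk}=\sigma_k^2+\sigma_{k+1}^2,\qquad \Sigma_{k,k+1}=\Sigma_{k+1,k}=-\sigma_{k+1}^2.$$

All other entries of $R$ and $\Sigma$ are zero. Skew symmetry holds exactly when $\sigma_k^2$ is an affine function of $k$.

### 3.2. Bounds for the gaps

Write $\bar g$ for the average of $g_1,\dots,g_{n+1}$. We assume the usual stability condition.

**(C₁)** $\sum_{i\le k}(g_i-\bar g)>0$ for $1\le k\le n$.

The rates of the comparison law are

$$\gamma_k=\frac{4\sum_{i\le k}(g_i-\bar g)}{\sigma_k^2+\sigma_{k+1}^2}. \tag{6}$$

The next theorem relates the sign of the error to the shape of the variance profile.

**Theorem 3.1.** *Suppose that* (C₁) *holds, and let $\gamma$ be given by* (6).

(i) *The upper bounds* (4) *and* (5) *hold if and only if $k\mapsto\sigma_k^2$ is concave. Equivalently, they hold if and only if three particles almost surely never collide.*

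(ii) *If $k\mapsto\sigma_k^2$ is convex, the reverse bounds hold.*

The standard approximation $1/\gamma_k$ for the mean gap is therefore an upper bound for concave profiles and a lower bound for convex ones. For concave profiles, the distance between any two ranks is dominated in the increasing convex order by the corresponding sum of independent exponential variables.

## 4. Product-form bounds for queueing networks in heavy traffic

Consider an open network of single-server stations with exponential services. Station $l$ has renewal arrivals from outside, with rate $\alpha_l$ and squared coefficient of variation $a_l$. A customer leaving station $k$ goes to station $l$ with probability $P_{lk}$, where $P$ satisfies (A₁).

Let $\lambda=R^{-1}\alpha$ have positive coordinates, and put $\Lambda=\operatorname{diag}(\lambda)$. The Brownian model of the network [Reiman (1984)] has drift $\mu=-R\theta$, where $\theta_l>0$ is the scaled spare capacity of station $l$. Its covariance matrix is

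$$\Sigma=\operatorname{diag}(\alpha_la_l)+R\Lambda R^T+\operatorname{diag}(P\lambda)-P\Lambda P^T. \tag{7}$$

With Poisson arrivals, the stationary coordinates are independent and exponential with rates $\theta_l/\lambda_l$.

**Theorem 4.1.** *Let $\gamma_l=\theta_l/\lambda_l$. If $a_l\le1$ for all $l$, then* (4) *and* (5) *hold. If $a_l\ge1$ for all $l$, the reverse bounds hold.*

In this model, arrivals that are more variable than Poisson therefore give a stochastically longer queue at every station, whatever the routing.

For stations in series, we can allow arbitrary variability in both arrivals and services. The Brownian model is

$$dZ_l=(\theta_{l-1}-\theta_l)\,dt+\sigma_{l-1}\,dB_{l-1}-\sigma_l\,dB_l+dY_l-dY_{l-1},\qquad 1\le l\le n. \tag{8}$$

Here $B_0,\dots,B_n$ are independent standard Brownian motions, $\theta_0=0$ and $Y_0=0$. The spare capacities $\theta_1,\dots,\theta_n$ are positive. The constant $\sigma_0^2>0$ is the variance parameter of the arrivals, and $\sigma_l^2>0$ is that of server $l$.

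**Theorem 4.2.** *In model* (8), *put $m_l=\min_{0\le k<l}\sigma_k^2$ and $M_l=\max_{0\le k<l}\sigma_k^2$. Then, for every $l$ and all $r,s\ge0$,*

$$\exp\Big(-\frac{2\theta_ls}{\sigma_l^2+m_l}\Big)\le \mathbb P(Z_l\ge r+s\mid Z_l\ge r)\le\exp\Big(-\frac{2\theta_ls}{\sigma_l^2+M_l}\Big).$$

*In particular,*

$$\frac{\sigma_l^2+m_l}{2\theta_l}\le\mathbb EZ_l\le\frac{\sigma_l^2+M_l}{2\theta_l}.$$

Decomposition methods treat each station as an isolated queue, with an arrival variance obtained by averaging upstream variances [Whitt (1983)]. A particular choice of weights can be very inaccurate [Suresh and Whitt (1990)]. Theorem 4.2 shows that the correct effective variance always lies between the smallest and the largest upstream variance, for any number of stations and any spare capacities.

## 5. Conclusion

We have shown that a one-sided failure of skew symmetry gives a one-sided product-form bound. We have also characterized the RBMs for which the canonical upper bound holds. Earlier comparison results change the drift or the reflection matrix. Here the data are kept fixed, and the defect $\Theta$ enters as the source term of a sign-preserving linear equation.

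Two questions remain open. When $\Theta$ has entries of both signs for every $D$, we obtain bounds only for queues in series. For $n\ge3$, we do not know whether (A₃⁺) is necessary for the canonical lower bound.

## Appendix A. Proofs of Theorems 2.1 and 2.2

The first two lemmas collect published results. For a continuous real path $v$ with $v(0)\ge0$, write

$$\Gamma(v)(t)=\sup_{s\le t}\,(-v(s))^+.$$

**Lemma A.1** [Harrison and Reiman (1981), Harrison and Williams (1987), Budhiraja and Lee (2007)]. *Under* (A₁), *equation* (1) *has a pathwise unique solution, which is a strong Markov process. With $w(t)=Z(0)+\mu t+W(t)$, it satisfies*

$$Y_l=\Gamma\big(w_l-(PY)_l\big).$$

*If* (A₂) *also holds, there is a unique stationary law $\pi$. This law is equivalent to Lebesgue measure on the orthant, and $Z(t)$ converges in law to $\pi$ from every starting point.*

**Lemma A.2** [Varadhan and Williams (1985), Sarantsev (2015)]. *Assume* (A₁).

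(i) *Statement* (b) *of Theorem 2.2 holds if and only if $R_{ij}\Sigma_{jj}+R_{ji}\Sigma_{ii}\ge2\Sigma_{ij}$ for all $i\ne j$.*

(ii) *If $n=2$, $\mu=0$ and this inequality fails, then $Z$ hits the origin almost surely from every starting point.*

We also use the following elementary *positivity principle*. Suppose that $\dot v=A(t)v+a(t)$ with locally bounded coefficients, and that the off-diagonal entries of $A(t)$ are nonnegative. If $a\ge0$ and $v(0)\ge0$, then $v\ge0$ at all times.

### Soft reflection

Fix a smooth nonincreasing function $u$ on $\mathbb R$ that vanishes on $[0,\infty)$, is positive on $(-\infty,0)$, and is affine near $-\infty$. For $\varepsilon>0$, define

$$V_l(x)=u(x_l)/\varepsilon,\qquad b(x)=\mu+RV(x).$$

Let $X=X^\varepsilon$ solve

$$dX=b(X)\,dt+dW. \tag{9}$$

We write $X(t;x)$ and $Z(t;x)$ for the solutions started from $x$ and driven by the same $W$. The Jacobian matrix of $b$ is

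$$B=-RC,\qquad C=\operatorname{diag}(c_1,\dots,c_n),\qquad c_l=-u'(x_l)/\varepsilon\ge0.$$

The off-diagonal entries of $B$ are nonnegative. The Jacobian matrix $J(t;x)$ of the map $x\mapsto X(t;x)$ solves $\dot J=B(X)J$ with $J(0)=I$. Hence $J\ge0$, and $X(t;x)$ is increasing in $x$.

**Lemma A.3.** *Assume* (A₁). *For every $x\ge0$, almost surely $X^\varepsilon(\cdot\,;x)\to Z(\cdot\,;x)$ uniformly on compact time intervals as $\varepsilon\to0$.*

*Proof.* Let $\|\cdot\|$ be the supremum norm on a fixed interval $[0,T]$. For a continuous real path $v$, let $\Gamma_\varepsilon(v)=\ell$ solve

$$\dot\ell=u(v+\ell)/\varepsilon,\qquad \ell(0)=0.$$

Consider two inputs $v,v'$ with outputs $\ell,\ell'$. Whenever $\ell-\ell'>\|v-v'\|$, we have $v+\ell>v'+\ell'$, so the derivative of $\ell-\ell'$ is nonpositive. It follows that $\Gamma_\varepsilon$ is $1$-Lipschitz for $\|\cdot\|$. The same is true of $\Gamma$.

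Now let $v$ have Lipschitz constant $L$, with $v(0)\ge0$. Choose $\delta_\varepsilon\to0$ such that $u(-\delta_\varepsilon)\ge\varepsilon L$. The function $\ell$ increases only when $\ell<-v$, so $\ell\le\Gamma(v)$. The function $v+\ell$ cannot decrease while it is below $-\delta_\varepsilon$, so $v+\ell\ge-\delta_\varepsilon$. Since $\ell$ is nonnegative and nondecreasing, we obtain $\ell\ge\Gamma(v)-\delta_\varepsilon$. By density, $\Gamma_\varepsilon(v)\to\Gamma(v)$ for every continuous $v$ with $v(0)\ge0$.

Put $Y^\varepsilon(t)=\int_0^tV(X)\,ds$. Then $Y^\varepsilon_l=\Gamma_\varepsilon(w_l-(PY^\varepsilon)_l)$. By Lemma A.1, the numbers $\eta_l=\|Y_l^\varepsilon-Y_l\|$ satisfy

$$\eta\le P\eta+o(1)\mathbf 1.$$

Since $R^{-1}\ge0$, this gives $\eta\to0$. Finally, $X^\varepsilon-Z=R(Y^\varepsilon-Y)$. ∎

### An integration by parts formula

Let $N_0$ be a deterministic matrix with $N_0+N_0^T=\Sigma$. Along the path of $X$, define $N(t)$ by

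$$\dot N=BN+NB^T-B\Sigma,\qquad N(0)=N_0, \tag{10}$$

where $B=B(X(t))$. The matrix $Q=N+N^T-\Sigma$ solves $\dot Q=BQ+QB^T$ with $Q(0)=0$. Therefore

$$N(t)+N(t)^T=\Sigma\qquad\text{for all } t. \tag{11}$$

We write $\langle A,A'\rangle=\sum_{i,j}A_{ij}A'_{ij}$. For a vector field $F$, we write $(\nabla F)_{ij}=\partial_jF_i$. The class $C_b^\infty$ consists of the smooth functions on $\mathbb R^n$ that are bounded together with all their derivatives.

**Lemma A.4.** *Let $f:\mathbb R^n\to\mathbb R^n$ have components in $C_b^\infty$. Fix $t>0$ and put*

$$F(s,x)=\mathbb E\big[J(t-s;x)^Tf(X(t-s;x))\big],\qquad 0\le s\le t.$$

*If $X(0)$ is bounded, then*

$$\Psi_s=b(X(s))\cdot F(s,X(s))+\big\langle N(s),\nabla F(s,X(s))\big\rangle$$

*is a martingale on $[0,t]$.*

*Proof.* All derivatives of $b$ of positive order are bounded. Hence $N$, $F$ and all spatial derivatives of $F$ are bounded on $[0,t]$. Let

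$$\mathcal D=\partial_s+b\cdot\nabla+\tfrac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_k.$$

The matrix form of the Feynman–Kac formula gives $\mathcal DF=-B^TF$.

Let $H_k$ denote the Hessian matrix of $b_k$. Then $\mathcal Db_k=(Bb)_k+\tfrac12\langle\Sigma,H_k\rangle$. In the product rule for $b\cdot F$, the terms $(Bb)\cdot F$ and $-b\cdot B^TF$ cancel. What remains is

$$\mathcal D(b\cdot F)=\tfrac12\sum_kF_k\langle\Sigma,H_k\rangle+\langle B\Sigma,\nabla F\rangle.$$

Differentiating the equation for $F$ in space gives

$$\mathcal D(\nabla F)=-\sum_kF_kH_k-B^T\nabla F-(\nabla F)B.$$

By Itô's formula, the drift of $\Psi$ is therefore

$$\sum_kF_k\big\langle\tfrac12\Sigma-N,\,H_k\big\rangle+\big\langle\dot N-BN-NB^T+B\Sigma,\,\nabla F\big\rangle.$$

The first term vanishes because $H_k$ is symmetric, while $\tfrac12\Sigma-N$ is antisymmetric by (11). The second term vanishes by (10). The stochastic integrand is bounded by a multiple of $1+|X(s)|$, so $\Psi$ is a true martingale. ∎

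From now on, $X(0)$ is independent of $W$ and has a fixed smooth density $\rho$ with compact support in $(0,1)^n$. Put $K=R^{-1}N$. Since $B=-RC$, equation (10) becomes

$$\dot K=C\Sigma-CRK-KCR^T. \tag{12}$$

By Lemmas A.1 and A.3, every bounded continuous function $h$ satisfies

$$\lim_{t\to\infty}\lim_{\varepsilon\to0}\mathbb Eh(X(t))=\pi(h). \tag{13}$$

**Lemma A.5.** *Assume* (A₁) *and* (A₂). *If $g\in C_b^\infty$ vanishes on $\{x_l\le0\}$, then*

$$\lim_{t\to\infty}\limsup_{\varepsilon\to0}\Big|\,\mathbb E\sum_jK_{lj}(t)\,\partial_jg(X(t))-y_l\,\mathbb Eg(X(t))\Big|=0.$$

*Proof.* Apply Lemma A.4 with $f_i=(R^{-1})_{li}\,g$. We have $R^{-1}b=V-y$ and $V_l\,g=0$. Consequently

$$\Psi_t=-y_l\,g(X(t))+\sum_jK_{lj}(t)\,\partial_jg(X(t)).$$

It therefore suffices to bound $\mathbb E\Psi_0$.

On the support of $\rho$ we have $b=\mu$. Integration by parts in $x$ gives

$$\mathbb E\Psi_0=\int(\rho\mu-N_0\nabla\rho)\cdot F(0,x)\,dx.$$

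Since $J\ge0$, it follows that

$$|\mathbb E\Psi_0|\le\kappa\sum_{i,j}\mathbb E\int_{[0,1]^n}J_{ij}(t;x)\,dx\le n\kappa\sum_i\mathbb E\big[X_i(t;\mathbf 1)-X_i(t;0)\big],$$

where $\kappa$ depends on neither $t$ nor $\varepsilon$. For the last step, integrate $J_{ij}=\partial_jX_i$ in $x_j$ and use the monotonicity of $X$ in its starting point.

Let $\zeta(t)=X(t;\mathbf 1)-X(t;0)\ge0$. The derivative of $R^{-1}\zeta$ is $V(X(t;\mathbf 1))-V(X(t;0))\le0$. Hence

$$0\le\zeta(t)\le R^{-1}\zeta(t)\le R^{-1}\mathbf 1.$$

By Lemma A.3 and bounded convergence, $\mathbb E\zeta(t)$ tends to $\mathbb E[Z(t;\mathbf 1)-Z(t;0)]$ as $\varepsilon\to0$.

The two RBMs in this difference are ordered, and both converge in law to $\pi$. Thus $\arctan Z_i(t;\mathbf 1)-\arctan Z_i(t;0)$ is nonnegative and its mean tends to zero. By tightness, $Z(t;\mathbf 1)-Z(t;0)\to0$ in probability. This difference is bounded by $R^{-1}\mathbf 1$, so its mean also tends to zero. ∎

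### Proof of Theorem 2.1

We treat (A₃⁻). Under (A₃⁺), the same argument applies with the comparison inequalities reversed.

*Step 1: the sign of $K-D/2$.* Choose $N_0=\tfrac12(RD+\Theta)$. By (3), $N_0+N_0^T=\Sigma$. Put $\widetilde K=K-\tfrac12D$. Since $C$ and $D$ commute, equation (12) gives

$$\frac{d\widetilde K}{dt}=C\Theta-CR\widetilde K-\widetilde KCR^T,\qquad \widetilde K(0)=\tfrac12R^{-1}\Theta.$$

In coordinates, this reads

$$\frac{d\widetilde K_{ij}}{dt}=c_i\Theta_{ij}-(c_i+c_j)\widetilde K_{ij}+c_i\sum_kP_{ik}\widetilde K_{kj}+\sum_kc_kP_{jk}\widetilde K_{ik}.$$

The source and the initial value are nonpositive, and all off-diagonal coefficients are nonnegative. The positivity principle, applied to $-\widetilde K$, shows that $K(t)\le\tfrac12D$ for all $t$ and $\varepsilon$.

*Step 2: proof of* (4). Let $g\in C_b^\infty$ be increasing and vanish on $\{x_l\le0\}$. Step 1 gives $\sum_jK_{lj}\partial_jg\le\tfrac12d_l\,\partial_lg$. By Lemma A.5 and (13),

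$$\gamma_l\,\pi(g)\le\pi(\partial_lg). \tag{14}$$

For $s\ge0$, the function $g(\cdot-se_l)$ satisfies the same hypotheses. Hence $\psi(s)=\pi(g(\cdot-se_l))$ obeys $\psi'\le-\gamma_l\psi$, and so

$$\psi(s)\le e^{-\gamma_ls}\psi(0).$$

Let $U\subset\mathbb R^n_+$ be an increasing Borel set. Take for $g$ the convolution of $1_U$ with a smooth probability density supported in $(0,\delta)^n$. This function satisfies the hypotheses above. As $\delta\to0$, it converges pointwise to the indicator of the interior of $U$.

The boundary of an increasing set meets each line in direction $\mathbf 1$ at most once, so it has Lebesgue measure zero. Since $\pi$ is absolutely continuous, we obtain

$$\pi(U+se_l)\le e^{-\gamma_ls}\pi(U).$$

Translating in one coordinate at a time proves (4).

*Step 3:* (4) *implies* (5). Let $g$ be bounded, Lipschitz, $C^1$ and increasing on the orthant, with $g=0$ on the face $\{x_l=0\}$. Apply (4) to the sets $\{g>r\}$ and integrate over $r>0$. This gives

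$$\int g(x-se_l)\,1_{\{x_l\ge s\}}\,\pi(dx)\le e^{-\gamma_ls}\pi(g).$$

Differentiating at $s=0$, by bounded convergence, shows that (14) holds for this $g$ as well.

Now let $f\in C_b^\infty$ be increasing and supermodular. Fix $l$, write $x^0=x-x_le_l$, and define

$$Af(x)=\int_0^\infty f(x+se_l)\,\gamma_le^{-\gamma_ls}\,ds,\qquad g(x)=Af(x)-Af(x^0).$$

The function $g$ vanishes on the face $\{x_l=0\}$. It increases in $x_l$ because $f$ does. On the orthant, it increases in the other coordinates because $f$ is supermodular.

Since $\partial_lAf=\gamma_l(Af-f)$, we have

$$\partial_lg(x)-\gamma_lg(x)=\gamma_l\big(Af(x^0)-f(x)\big).$$

Inequality (14) therefore gives $\pi(f)\le\pi(f_l)$, where $f_l(x)=Af(x^0)$.

The function $f_l$ is obtained from $f$ by replacing $x_l$ with $\xi_l$ and averaging. It is again increasing, supermodular and in $C_b^\infty$. Repeating the argument for each coordinate gives $\pi(f)\le\mathbb Ef(\xi)$.

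For general $f\in\mathcal S$, the function $x\mapsto f((x\vee0)\wedge k\mathbf 1)$ is bounded, uniformly continuous, increasing and supermodular on $\mathbb R^n$. Apply the result to its mollifications and remove the mollification. Then let $k\to\infty$ by monotone convergence. ∎

### Proof of Theorem 2.2

Lemma A.2(i) gives the equivalence of (a) and (b). The preceding proof shows that (a) implies (c) and that (c) implies (d). To get (e) from (d), approximate the indicator of $\{x_i\ge s,\ x_j\ge s\}$ by products of continuous increasing functions. It remains to show that (e) implies (a).

*Step 1: an upper bound near a corner.* Run $Z$ in stationarity. Lemma A.1 gives

$$Y(1)\le R^{-1}\sup_{t\le1}\,(-\mu t-W(t))^+,$$

where the supremum is taken in each coordinate. Hence $Y(1)$ and $Z(1)-Z(0)$ are integrable. Since $Z(1)$ and $Z(0)$ have the same law, their difference has mean zero. Thus $\mathbb EY(1)=y$.

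Apply Itô's formula on $[0,1]$ to $\tfrac12((s-Z_i)^+)^2$. This function of $Z_i$ is bounded and has a Lipschitz derivative. Taking expectations yields

$$\tfrac12\Sigma_{ii}\,\mathbb P(Z_i<s)=sy_i+\mu_i\,\mathbb E(s-Z_i)^++\sum_{k\ne i}R_{ik}\,\mathbb E\int_0^1(s-Z_i(t))^+\,dY_k(t). \tag{15}$$

The last sum is nonpositive, and the middle term is at most $|\mu_i|\,s\,\mathbb P(Z_i<s)$. Therefore

$$\mathbb P(Z_i<s)\le\gamma_is+O(s^2)\qquad\text{as } s\to0. \tag{16}$$

Combining (16) with (e), by inclusion and exclusion, gives for $i\ne j$

$$\mathbb P(Z_i<s,\ Z_j<s)\le e^{-(\gamma_i+\gamma_j)s}-1+(\gamma_i+\gamma_j)s+O(s^2)=O(s^2). \tag{17}$$

*Step 2: comparison with a planar process.* Suppose that (a) fails. Then $\Theta_{ij}>0$ for some $i\ne j$. Let $Z'$ be the planar RBM whose data are the restrictions of $\mu$, $\Sigma$ and $R$ to the indices $i,j$. Start it from $(Z_i(0),Z_j(0))$ and drive it by $(W_i,W_j)$.

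We claim that $(Z_i,Z_j)\le Z'$ at all times. Let $X'$ be the soft version of $Z'$. By the mean value theorem, the difference $X'-(X_i,X_j)$ solves a linear equation with nonnegative off-diagonal coefficients. Its source has components $-\sum_{k\ne i,j}R_{mk}V_k(X)\ge0$, for $m=i,j$. The positivity principle and Lemma A.3 prove the claim.

Let $O_s(T)$ be the time that $Z'$ spends in $[0,s)^2$ during $[0,T]$. The claim and (17) imply that, for each fixed $T$,

$$\mathbb E\,O_s(T)=O(s^2). \tag{18}$$

*Step 3: contradiction.* First consider $Z'$ with its drift removed. By Lemma A.2(ii), it hits the origin at an almost surely finite time $\tau$, and it returns there at arbitrarily large times. By the strong Markov property, its total occupation time of $[0,1)^2$ is almost surely infinite.

For this process started at the origin, Brownian scaling shows that $s^{-2}O_s(1)$ has the same law as $O_1(s^{-2})$. Hence $s^{-2}O_s(1)\to\infty$ in probability as $s\to0$.

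Return to the original initial law, and choose $T$ such that $\{\tau\le T-1\}$ has positive probability. On this event, $s^{-2}O_s(T)\to\infty$ in probability. By Girsanov's theorem, the laws on $[0,T]$ with and without drift are equivalent. The same divergence therefore occurs with positive probability for $Z'$ itself, which contradicts (18). ∎

## Appendix B. Proofs of Theorems 3.1, 4.1 and 4.2

The first two results follow once the conditions of Section 2 are checked. The third uses Lemma A.5 with a different initial matrix.

### Proof of Theorem 3.1

*Verification of* (A₁) *and* (A₂). The matrix $P=I-R$ has spectral radius $\cos(\pi/(n+1))<1$. Put $y_k=2\sum_{i\le k}(g_i-\bar g)$, so that $y_0=y_{n+1}=0$. Then

$$y_k-\tfrac12(y_{k-1}+y_{k+1})=g_k-g_{k+1}.$$

This says that $Ry=-\mu$. Hence (C₁) is (A₂), and the canonical rates are those in (6).

*Verification of the sign conditions.* For the canonical choice, the only entries of $\Theta$ that can be nonzero are

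$$\Theta_{k,k+1}=\Theta_{k+1,k}=-\sigma_{k+1}^2+\tfrac14(\Sigma_{kk}+\Sigma_{k+1,k+1})=\tfrac14\big(\sigma_k^2-2\sigma_{k+1}^2+\sigma_{k+2}^2\big).$$

Thus (A₃⁻) is concavity and (A₃⁺) is convexity. The bounds, and the necessity of concavity, follow from Theorems 2.1 and 2.2. Concavity is equivalent to the absence of triple collisions by Sarantsev (2015). ∎

### Proof of Theorem 4.1

Here $y=\theta$ and $P\lambda=\lambda-\alpha$. Expanding $R\Lambda R^T$ in (7) gives

$$\Sigma=\operatorname{diag}\big(\alpha_l(a_l-1)\big)+R\Lambda+\Lambda R^T.$$

Take $D=2\Lambda$. Then $\Theta=\operatorname{diag}(\alpha_l(a_l-1))$ and $\gamma_l=\theta_l/\lambda_l$. Theorem 2.1 applies. ∎

### Proof of Theorem 4.2

In model (8), $P_{l,l-1}=1$ for $2\le l\le n$ and all other entries of $P$ vanish. Hence (A₁) holds and $y=\theta$.

Index the coordinates of $\mathbb R^{n+1}$ by $0,\dots,n$. Define $\Delta:\mathbb R^{n+1}\to\mathbb R^n$ and $G:\mathbb R^{n+1}\to\mathbb R^{n+1}$ by

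$$(\Delta h)_l=h_{l-1}-h_l,\qquad (Gh)_0=0,\qquad (Gh)_l=c_l(h_{l-1}-h_l),$$

where $c_l=c_l(X(t))$. With $S=\operatorname{diag}(\sigma_0^2,\dots,\sigma_n^2)$, we have

$$\Sigma=\Delta S\Delta^T,\qquad \Delta G=B\Delta,\qquad (R^{-1}\Delta h)_l=h_0-h_l.$$

Let the $(n+1)\times(n+1)$ matrix $E(t)$ solve

$$\dot E=GE+EG^T-2GS.$$

Choose the initial value to have diagonal entries $\sigma_k^2$, entries $\sigma_0^2$ above the diagonal, and entries $-\sigma_0^2$ below it. As in (11), $E+E^T=2S$ at all times. The matrix $N=\tfrac12\Delta E\Delta^T$ then solves (10) and satisfies (11), so Lemma A.5 applies to it.

Put $v_{lj}=-E_{lj}$ for $l>j$, and put $v_{jj}=\sigma_j^2$. For $l>j$, the equation for $E$ reads

$$\dot v_{lj}=c_l(v_{l-1,j}-v_{lj})+c_j(v_{l,j-1}-v_{lj}),\qquad v_{lj}(0)=\sigma_0^2,$$

where the second term is absent when $j=0$. In the case $j=l-1$, the source $-2GS$ is accounted for by the convention $v_{jj}=\sigma_j^2$.

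Each $v_{lj}$ is thus pulled toward $v_{l-1,j}$ and $v_{l,j-1}$ at nonnegative rates. Induction on $l+j$ gives

$$\min_{k\le j}\sigma_k^2\le v_{lj}(t)\le\max_{k\le j}\sigma_k^2.$$

In particular $v_{l0}=\sigma_0^2$, so every entry in row $0$ of $E$ equals $\sigma_0^2$. It follows that

$$K_{ll}=\tfrac12\big[(E_{0,l-1}-E_{0l})-(E_{l,l-1}-E_{ll})\big]=\tfrac12\big(\sigma_l^2+v_{l,l-1}\big).$$

Consequently

$$\tfrac12(\sigma_l^2+m_l)\le K_{ll}(t)\le\tfrac12(\sigma_l^2+M_l).$$

Let $g\in C_b^\infty$ be an increasing function of $x_l$ alone that vanishes for $x_l\le0$. Only $K_{ll}$ then appears in Lemma A.5. Together with (13), that lemma gives

$$\tfrac12(\sigma_l^2+m_l)\,\pi(\partial_lg)\le\theta_l\,\pi(g)\le\tfrac12(\sigma_l^2+M_l)\,\pi(\partial_lg).$$

Translate $g$ and integrate these inequalities, as in Step 2 of the proof of Theorem 2.1. Then let $g$ tend to $1_{\{x_l>r\}}$. This proves the conditional tail bounds. Taking $r=0$ and integrating over $s$ proves the bounds on the mean. ∎
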